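\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\fd}{\mathfrak d}
\newcommand{\diff}{\mathrm d}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Iso}{Iso}

\title{A sharp persistence criterion for harmonic maps\\ with conical singularities}
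\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutwein and Langlais proved that a non-degenerate conically singular harmonic map on a closed manifold of dimension $m\geq4$ survives $C^2$-small changes of the domain metric, provided that the links of its tangent maps are integrable and have Morse index $m$. We replace these conditions by a variational one: each link should locally minimise the energy among maps whose energy density has centre of mass zero. For analytic targets this gives persistence in every dimension $m\geq3$, without integrability, under perturbations which are small in any H\"older norm $C^{0,\alpha}$. Analyticity is not needed if the links are integrable. For analytic targets and full links the condition is also necessary, and the singularities remain conical exactly when the links are integrable.

Uniform persistence always fails for $\alpha=0$. However, if $m\geq4$ and the links belong to compact isolated families, as for $x/|x|$, the singularities survive $C^0$-small perturbations of the domain metric, and also smooth perturbations of the target metric.
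\end{abstract}

\tableofcontents

\section{Introduction and background}

\subsection{Context and main results}

Let $(M^m,g)$ and $(N,h)$ be closed Riemannian manifolds. A smooth harmonic map between them which has no Jacobi fields can be followed under small changes of both metrics \cite{EL}. When $m\geq3$ harmonic maps may be singular, and one would like to know which singularities are robust in the same way.

Write $\Sigma=\Sp^{m-1}$. A smooth harmonic map $\phi\colon M\setminus S\to N$, with $S$ finite, is \emph{conically singular} if in normal coordinates at each $s\in S$
\[
\phi(r\omega)=\varphi_s(\omega)+O(r^\mu),\qquad \omega\in\Sigma,
\]
for some $\mu\in(0,1)$, with the corresponding bounds on all derivatives. We always assume that the harmonic maps $\varphi_s\colon\Sigma\to N$ are non-constant. We call $\varphi_s$ \emph{integrable} if the kernel of its Jacobi operator $J^{\varphi_s}$ is the tangent space of a manifold of harmonic maps.

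Gutwein and Langlais \cite[Theorem 1.1]{GL} showed that $\phi$ deforms to a conically singular harmonic map for every metric $C^2$-close to $g$. They assume that $m\geq4$ and that:
\begin{enumerate}
\item[(a)] each $\varphi_s$ has Morse index $m$, the least possible value \cite{Xin,ES};
\item[(b)] each $\varphi_s$ is integrable;
\item[(c)] all Jacobi fields of $\phi$ of order $O(r^{-1})$ come from Killing fields of $N$;
\item[(d)] no non-zero Killing field of $N$ vanishes along $\phi$.
\end{enumerate}

The purpose of this paper is to find the exact condition on the singularities, in all dimensions $m\geq3$ and for much rougher perturbations. For $\psi\colon\Sigma\to N$ put
\[
\cE(\psi)=\frac12\int_\Sigma|\diff\psi|^2,\qquad B(\psi)=\int_\Sigma\omega\,|\diff\psi|^2\in\R^m,
\]
and call $\psi$ \emph{balanced} if $B(\psi)=0$. A \emph{link} is a non-constant balanced harmonic map $\varphi\colon\Sigma\to N$. For $b\in\R^m$ let $V_b$ be the gradient of $\omega\mapsto b\cdot\omega$ on $\Sigma$, and set
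\[
\cT_\varphi=\{\diff\varphi(V_b):b\in\R^m\},\qquad W_\varphi=\ker J^\varphi\cap\cT_\varphi^\perp ,
\]
where the complement is taken in $L^2$.

Throughout the paper $m\geq3$, all metrics are smooth, and $\phi$ is a stationary conically singular harmonic map. Stationarity means here that the $\varphi_s$ are balanced, which is automatic for $m\geq4$ (see Section \ref{sec:analysis}).

\begin{Def}
\begin{enumerate}
\item A link $\varphi$ is a \emph{balanced minimiser} if $\cE(\psi)\geq\cE(\varphi)$ for all balanced $\psi$ in a $C^1$-neighbourhood of $\varphi$.
\item The map $\phi$ is \emph{non-degenerate} if every Jacobi field on $M\setminus S$ which has the form
\[
\partial_{b_s}\phi+\zeta_s+o(1),\qquad b_s\in\R^m,\quad \zeta_s\in W_{\varphi_s},
\]
in normal coordinates at each $s\in S$, equals $\xi\circ\phi$ for a Killing field $\xi$ of $N$.
\item The map $\phi$ \emph{persists} in a given topology on metrics if the following holds whenever $g_j\to g$ in that topology. For large $j$ there are diffeomorphisms $f_j\to\id$ in $C^\infty$, and stationary $g_j$-harmonic maps $\phi_j$, smooth outside $f_j(S)$, such that $\phi_j\circ f_j\to\phi$ uniformly on $M\setminus S$. It \emph{persists conically} if the $\phi_j$ can be chosen conically singular.
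\end{enumerate}
\end{Def}

\begin{thm}\label{thm:main}
Let $m\geq3$, let $\phi$ be non-degenerate, and suppose that its links are balanced minimisers. Let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] If $(N,h)$ is analytic, then $\phi$ persists in $C^{0,\alpha}$. The deformed maps have a unique tangent map at each singular point.
\item[(ii)] If the links are integrable, then $\phi$ persists conically in $C^{0,\alpha}$, for any smooth target.
\item[(iii)] If $S\neq\emptyset$, then $\phi$ does not persist in $C^0$.
\end{enumerate}
\end{thm}

Conditions (a) and (b) imply that the links are balanced minimisers (Lemma \ref{lem:reduction}), and (c) implies non-degeneracy. So Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GL}. It adds the dimension $m=3$, lowers $C^2$ to $C^{0,\alpha}$, removes (d), and admits non-integrable links. The first two of these restrictions are discussed in \cite[Remark 1.3]{GL}.

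Our second result is a converse. Call a link $\varphi$ \emph{full} if the values of $\diff\varphi$ and $\nabla\diff\varphi$ span $TN$ at some point of $\Sigma$. This holds whenever $\varphi$ is a submersion somewhere, and thus for all the models in \cite{GL}.

\begin{thm}\label{thm:converse}
Let $m\geq3$, let $(N,h)$ be analytic, and let $\phi$ be non-degenerate with full links. In the $C^\infty$ topology, and equally in each $C^{0,\alpha}$ topology:
\begin{enumerate}
\item[(i)] $\phi$ persists if and only if its links are balanced minimisers;
\item[(ii)] $\phi$ persists conically if and only if its links are integrable balanced minimisers.
\end{enumerate}
\end{thm}

Fullness cannot be omitted (Section \ref{sec:equator}).

The failure of persistence in $C^0$ occurs because a small perturbation spread over many scales can move the tangent map a long way. If the tangent map can only move within a compact family, the singularity still survives. In that case the target metric may be varied as well, even if this destroys its isometries.

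\begin{thm}\label{thm:rough}
Let $m\geq4$ and let $\phi$ be non-degenerate. Suppose that each $\varphi_s$ lies in a compact set $K_s\subset C^\infty(\Sigma,N)$ of balanced minimisers of equal energy, which is open in the set of harmonic maps. Assume that either
\begin{enumerate}
\item[(i)] $g_j\to g$ in $C^0$ and $h_j=h$, or
\item[(ii)] $(g_j,h_j)\to(g,h)$ in $C^\infty$.
\end{enumerate}
Then for large $j$ there are diffeomorphisms $f_j\to\id$ and stationary harmonic maps $\phi_j\colon(M,g_j)\to(N,h_j)$ with singular set exactly $f_j(S)$. For suitable $\gamma_j\in\Iso(N,h)$, the maps $\gamma_j^{-1}\circ\phi_j\circ f_j$ converge to $\phi$ locally uniformly on $M\setminus S$, and their restrictions to the sphere of radius $r$ about $s$ approach $K_s$ uniformly as $(j,r)\to(\infty,0)$.

In case (i) one can take $\gamma_j=\id$, and $\phi_j$ is conically singular if all the links in the $K_s$ are integrable.
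\end{thm}

For the singularity $x/|x|$ the hypothesis holds with $K_s=\mathrm O(m)$. We do not know whether case (i) extends to $m=3$, or to non-compact families such as that of the Hopf fibration.

\begin{rem}
Let us indicate the closest earlier work besides \cite{GL}. Hardt and Lin \cite{HL} proved that the singularities of unique minimisers from three-dimensional domains to $\Sp^2$ are stable under changes of the boundary data. Hardt and Mou \cite{HM} studied deformations with a fixed singular set.

X.~Li \cite{Li} showed, under hypotheses on the target, that generic boundary data force all links to have the least possible index. He also introduced a stationarity condition for Jacobi fields, which corresponds to our condition $\zeta_s\perp\cT_{\varphi_s}$. His argument follows that of Carlotto, Li and Wang \cite{CLW1} for minimal submanifolds, and so does our Proposition \ref{prop:index}. The same three authors \cite{CLW2} proved persistence of singular minimal submanifolds whose links have least index and only rotational Jacobi fields. They use a finite-dimensional reduction to handle broken symmetries, as we do for Theorem \ref{thm:rough}(ii).

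The criteria in \cite{Li,CLW1,CLW2} concern the spectrum of the link. Theorem \ref{thm:converse} shows that, without integrability, persistence is decided by higher-order terms of the energy. It is an analogue of the fact that an equilibrium of an analytic gradient flow is stable exactly when it is a local minimum \cite{AK}. Discarding translations before testing minimality is familiar from entropy stability in mean curvature flow \cite{CM}. The relation between integrability and the rate of convergence goes back to Adams and Simon \cite{AS}.
\end{rem}

The existence proof uses degree theory in place of the Implicit Function Theorem. As is customary for Ginzburg--Landau vortices \cite{BBH}, we remove a small ball around each singular point. On its boundary we impose, up to negligible errors, the Neumann condition and the $m$ equations $B=0$. The centre of the ball provides $m$ extra unknowns. These conditions bound the monotone quantity of the harmonic map equation from below at the smallest scale, because the link is a balanced minimiser. The \L ojasiewicz--Simon inequality then controls the solution at all scales, uniformly in the size of the hole.

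\paragraph{Organisation of the paper.}
\begin{itemize}
\item Section \ref{sec:analysis} contains the analysis near a singular point.
\item Section \ref{sec:truncated} introduces the problem on the perforated manifold and compares its solutions.
\item Section \ref{sec:deformation} proves Theorems \ref{thm:main} and \ref{thm:rough}.
\item Section \ref{sec:necessity} proves Theorem \ref{thm:converse}.
\item Section \ref{sec:examples} gives examples, including one with $m=3$ and one with a non-integrable link.
\end{itemize}

\subsection{Background}

We embed $(N,h)$ isometrically in some $\R^L$, with nearest point projection $\Pi$, tangential projections $P_y=D\Pi(y)$ and second fundamental form $A$. The tension is $\tau_g(u)=\Delta_gu-A(u)(\diff u,\diff u)$. We write $\tau_{g,h'}$ when the target carries another metric $h'$, keeping the same embedding.

The derivative of the tension at $(\phi,g)$ in the direction $(v,k)$ is written $-Jv+\tau'(k)$, where $J$ is the Jacobi operator of $\phi$. Diffeomorphism invariance gives $\tau'(\mathcal L_Xg)=J(\diff\phi(X))$. We denote by $\mathcal S$ the space of smooth symmetric $2$-tensors with compact support in $M\setminus S$.

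Let $\cK=\{\xi\circ\phi:\xi\text{ Killing}\}$. Fix $0\leq\chi\in C_c^\infty(M\setminus S)$ such that $\int\chi\langle\cdot,\cdot\rangle$ is an inner product on $\cK$. After scaling $g$, the balls of radius $2$ about the points of $S$ are disjoint normal coordinate balls which miss the support of $\chi$. Put
\[
r=\min\{1,\dist(\cdot,S)\},\qquad t=-\log r,\qquad M_T=\{t\leq T\},\qquad M_\infty=M\setminus S .
\]
Each punctured unit ball becomes an \emph{end} $[0,\infty)\times\Sigma$. On the ends, derivatives of maps and sections are measured in the product metric. The \emph{translate} of $u$ by $t_0$ is $u(t_0+\cdot)$.

Choose Killing fields $\xi_i$ such that the $\xi_i\circ\phi$ form an orthonormal basis of $\cK$, and set
\[
\Xi(v)=\sum_i\Big(\int_M\chi\langle v,\xi_i\circ\phi\rangle\Big)\xi_i .
\]
Thus $\Xi(v)\circ\phi=v$ for $v\in\cK$. By the inverse function theorem, a map $u$ which is close to $\phi$ on the support of $\chi$ can be \emph{normalised}: after composition with an isometry close to the identity, it satisfies $\Xi(u-\phi)=0$. For any metric $g'$ and Killing field $\xi$ we have Noether's identity
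\begin{equation}\label{eq:noether}
\int_{M_T}\langle\tau_{g'}(u),\xi\circ u\rangle=\int_{\partial M_T}\langle\partial_\nu u,\xi\circ u\rangle ,
\end{equation}
where the normal and the measures are those of $g'$.

Following \cite{GL}, we move the singular points by pulling back the metric. Let $\chi_0$ be a cutoff supported in the ball of radius $2$ and equal to $1$ on the unit ball. For small $a\in(\R^m)^S$, and $g'$ uniformly close to $g$, define a diffeomorphism by
\[
f_{a,g'}(x)=x+\chi_0(x)\big(a_s+g'(a_s)^{-1/2}x-x\big)
\]
near $s$, and by the identity elsewhere. The metric $g'_a=f_{a,g'}^*g'$ equals the Euclidean metric at each point of $S$. The derivative of $(a,g')\mapsto g'_a$ at $(0,g)$ in the direction $(b,k)$, with $k\in\mathcal S$, is $\mathcal L_{X_b}g+k$, where $X_b=\chi_0b_s$ near $s$. Note that $\mathcal L_{X_b}g=O(r)$, and hence $J(\diff\phi(X_b))=O(r^{-1})$.

\section{Analysis near a conical singularity}\label{sec:analysis}

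We first describe the energy near a link. We then turn to the equation on the ends and its linearisation, and finish with the decay estimate on which Theorem \ref{thm:main} rests.

\subsection{Balanced maps}

Since $\nabla V_b=-(b\cdot\omega)\id$, integration by parts gives, for arbitrary $\psi$ and harmonic $\varphi$,
\begin{equation}\label{eq:balance}
D\cE(\psi)[\diff\psi(V_b)]=\tfrac{m-3}2\,B(\psi)\cdot b,\qquad
DB(\varphi)[\zeta]\cdot b=-2\langle\zeta,\diff\varphi(V_b)\rangle_{L^2}.
\end{equation}
In particular harmonic maps are balanced if $m\geq4$. Differentiating the first identity recovers the fact that $J^\varphi=-(m-3)$ on $\cT_\varphi$. If $\varphi$ is a link then $\dim\cT_\varphi=m$, because a map which is constant along meridians is constant.

It follows that near a link the balanced maps form a submanifold with tangent space $\cT_\varphi^\perp$. A balanced minimiser therefore has $J^\varphi\geq0$ on $\cT_\varphi^\perp$; for $m\geq4$ this says that its index is $m$. Any nearby $\psi$ can be balanced by a correction of size $O(|B(\psi)|)$ in the direction of $\cT_\varphi$. As $D\cE(\varphi)=0$, a balanced minimiser satisfies
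\begin{equation}\label{eq:almostmin}
\cE(\psi)\geq\cE(\varphi)-o(1)\,|B(\psi)|\qquad\text{as }\psi\to\varphi\text{ in }C^1 .
\end{equation}

For $\psi$ near $\varphi$, let $\pi(\psi)$ be the $L^2$-projection of $\exp_\varphi^{-1}\psi$ onto $W_\varphi$. The next lemma is a constrained form of the Lyapunov--Schmidt reduction in \cite{Si83,Si96}.

\begin{lem}\label{lem:reduction}
Let $\varphi$ be a link with $J^\varphi\geq0$ on $\cT_\varphi^\perp$. There is a smooth family of balanced maps $\Psi(\zeta)$, defined for small $\zeta\in W_\varphi$, with $\Psi(0)=\varphi$ and $\pi(\Psi(\zeta))=\zeta$. The function $F(\zeta)=\cE(\Psi(\zeta))-\cE(\varphi)$ has the following properties.
\begin{enumerate}
\item[(i)] $F=O(|\zeta|^3)$ and $\|\tau(\Psi(\zeta))\|_{C^{0,\alpha}}\leq C|\nabla F(\zeta)|$. If $(N,h)$ is analytic, so is $F$.
\item[(ii)] The links near $\varphi$ are the maps $\Psi(\zeta)$ with $\nabla F(\zeta)=0$.
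\item[(iii)] If $F\geq0$ near $0$, then $\varphi$ is a balanced minimiser.
\item[(iv)] $\varphi$ is integrable if and only if $F$ vanishes near $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Work with $C^{2,\alpha}$ sections in the chart $\exp_\varphi$. Consider the system
\[
D\cE(\Psi)=\beta\cdot D\pi(\Psi)+q\cdot DB(\Psi),\qquad\pi(\Psi)=\zeta,\qquad B(\Psi)=0,
\]
with multipliers $\beta\in W_\varphi$ and $q\in\R^m$. Its linearisation at $(\varphi,0,0)$ is invertible, since $J^\varphi>0$ on $(\cT_\varphi\oplus W_\varphi)^\perp$. So it has a unique small solution, which is analytic in $\zeta$ if the target is analytic. We have $\nabla F=\beta$, and $D\Psi(0)$ is the inclusion of $W_\varphi$, so $F=O(|\zeta|^3)$. Testing the first equation with $\diff\Psi(V_b)$ and using \eqref{eq:balance} gives $|q|\leq C|\beta|$. This proves (i) and (ii).

Let $\psi$ be balanced and $C^1$-close to $\varphi$, and let $z$ be the difference of $\psi$ and $\Psi=\Psi(\pi(\psi))$ in the chart. Then $z\perp W_\varphi$. As both maps are balanced, the component of $z$ in $\cT_\varphi$ is $o(\|z\|_{W^{1,2}})$. Expanding $\cE-\beta\cdot\pi-q\cdot B$ about its critical point $\Psi$ gives
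\[
\cE(\psi)-\cE(\Psi)=\tfrac12\langle J^\varphi z,z\rangle+o(\|z\|^2_{W^{1,2}})\geq0,
\]
which proves (iii).

By (ii), $F$ vanishes near $0$ exactly when there is a manifold of links with tangent space $W_\varphi$. For $m\geq4$ this is integrability. For $m=3$ we have $\ker J^\varphi=W_\varphi\oplus\cT_\varphi$. One then passes between the two notions by intersecting with $\{B=0\}$, and by composing with the conformal flows of the $V_b$.
\end{proof}

\subsection{The equation on the ends}\label{sec:ends}

For the Euclidean metric, the harmonic map equation on an end is
\begin{equation}\label{eq:cyl}
\cD u:=u_{tt}-(m-2)u_t+\Delta_\Sigma u=A(u)(\diff u,\diff u).
\end{equation}
For a smooth metric which is Euclidean at the origin, the coefficients change by $O(e^{-t})$. Given a link $\varphi$, which on the end at $s$ will be $\varphi_s$, put
\[
H_u(t)=\cE(u(t))-\cE(\varphi)-\tfrac12\|u_t(t)\|_{L^2}^2 .
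\]
Solutions of \eqref{eq:cyl} satisfy the monotonicity formula $H_u'=-(m-2)\|u_t\|^2_{L^2}$.

\paragraph{Stationarity.}
Let $u$ be harmonic on an end for a smooth metric $g'$ which is Euclidean at the origin, with $\diff u$ bounded. Then $u$ is weakly harmonic across the origin. The stress-energy tensor is divergence free away from the origin, and its flux through small spheres is $O(r^{m-3})$. Hence $u$ is stationary if $m\geq4$.

For $m=3$, twice the Euclidean flux in the direction $b$ is
\[
\Phi_u(t)\cdot b=B(u(t))\cdot b+\int_\Sigma\big(2\langle u_t,\diff u(V_b)\rangle-|u_t|^2\,b\cdot\omega\big).
\]
The divergence theorem for $g'$ gives $\Phi_u(t)-\Phi_u(T)=Q_0(t)-Q_0(T)+\int_t^TQ_1$. Here the $Q_i$ are integrals over $\Sigma$ of quadratic forms in $\diff u$. Their coefficients are $O(e^{-t})$, and change by $O(e^{-t}\|g'-g''\|_{C^1})$ if $g'$ is replaced by another such metric $g''$. Thus $\Phi_u(\infty)$ exists, and $u$ is stationary exactly when it vanishes. Moreover, if $u'$ is a second such map, harmonic for $g''$, then for $t\leq T\leq\infty$
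\begin{equation}\label{eq:flux}
|\Phi_u(t)-\Phi_{u'}(t)|\leq|\Phi_u(T)-\Phi_{u'}(T)|+C\sup_{[t,T]\times\Sigma}r^{1/2}\big(|\diff u-\diff u'|+\|g'-g''\|_{C^1}\big).
\end{equation}

\paragraph{Elliptic estimates.}
We use the following standard facts about smooth solutions of $\tau_{g',h'}(u)=O(1)$ on regions of unit size. Suppose that the oscillation of $u$ on balls of some fixed radius is below a threshold, which depends only on the ellipticity of $g'$ and is uniform for $h'$ near $h$ in $C^1$. Then $u$ satisfies interior estimates in $W^{1,2}$ and in some H\"older space, with no further information on $g'$. It satisfies interior $C^{1,\alpha}$ estimates if $g'$ is bounded in $C^{0,\alpha}$; see \cite{HW} and \cite[Ch.~VI]{Gi}. If the maps and the domain metrics converge uniformly, testing with the difference from the limit gives strong $W^{1,2}_{\rm loc}$ convergence, so the equation passes to the limit.

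If the data are bounded in $C^\infty$, so is $u$. This remains true up to a boundary $\{T\}\times\Sigma$ on which $u_t$ is a prescribed smooth function of $(\omega,u)$. Indeed, in the $W^{2,p}$ estimate for the oblique derivative problem, the quadratic term is absorbed using $\|\diff u\|_{L^{2p}}^2\leq C\operatorname{osc}(u)\|u\|_{W^{2,p}}$.

\subsection{The Jacobi operator}\label{sec:jacobi}

The linearisation of \eqref{eq:cyl} at a link $\varphi$ is
\begin{equation}\label{eq:lin}
w_{tt}-(m-2)w_t=J^\varphi w .
\end{equation}
An eigenvalue $\lambda$ of $J^\varphi$ gives two \emph{exponents}, the roots of $\kappa^2-(m-2)\kappa=\lambda$. The corresponding separated solutions are multiples of $e^{\kappa t}$, and also of $te^{\kappa t}$ for a double root. The only possible exponent on the imaginary axis is the simple root $0$. Fix $\delta_0\in(0,\mu/2)$ such that no exponent of any $\varphi_s$ has $0<|\operatorname{Re}\kappa|\leq\delta_0$. From now on $\delta$ denotes a number in $(0,\delta_0]$.

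\begin{lem}\label{lem:liouville}
Let $w$ solve \eqref{eq:lin}.
\begin{enumerate}
\item[(i)] If $\varphi=\varphi_s$ and $|w|\leq e^{\delta|t|}$ on $\R\times\Sigma$, then $w$ is independent of $t$ and lies in $\ker J^\varphi$. In particular $w=0$ if $|w|\leq e^{\delta t}$.
\item[(ii)] Suppose that $J^\varphi\geq0$ on $\cT_\varphi^\perp$ and $|w|\leq e^{\delta t}$ for $-\infty<t\leq\ell$. If $\ell=\infty$, or if $w_t(\ell)=0$ and $w(\ell)\perp\cT_\varphi$, then $w=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $w$ in eigensections. Part (i) follows from the choice of $\delta_0$.

In (ii), a mode in $\cT_\varphi^\perp$ has exponents $\kappa_-\leq0$ and $\kappa_+\geq1$. The first is excluded by the bound as $t\to-\infty$. The second is excluded by the bound as $t\to\infty$, or by $w_t(\ell)=0$. A mode in $\cT_\varphi$ has exponents $1$ and $m-3$. For $\ell=\infty$ it vanishes because neither of these equals $\delta$, and for $\ell<\infty$ it has zero Cauchy data.
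\end{proof}

Fix $p>m$. Let $W^{k,p}_\nu$ be the space of sections $v$ of $\phi^*TN$ such that $r^{-\nu}v$ lies in $W^{k,p}$ for a metric which is the product metric on the ends. We need two facts from \cite{LM}, which are recalled in this setting in \cite[\S2.3]{GL}. Call $\nu$ \emph{non-critical} if $-\nu$ is not the real part of an exponent.
\begin{itemize}
\item For non-critical $\nu$, the operator $J\colon W^{2,p}_\nu\to W^{0,p}_{\nu-2}$ is Fredholm. Its image is the annihilator of the Jacobi fields of order $O(r^{2-m-\nu})$. As $\nu$ decreases, its index grows by the number of exponents crossed, counted with multiplicity.
\item Suppose that $\nu<\nu'<\nu+\mu$ are non-critical, $v\in W^{2,p}_\nu$ and $Jv\in W^{0,p}_{\nu'-2}$. Then on each end $v$ is a finite sum of separated solutions of \eqref{eq:lin}, up to an error of class $W^{2,p}_{\nu'}$.
\end{itemize}
For $\zeta\in\bigoplus_sW_{\varphi_s}$ put $\hat\zeta=\chi_0P_\phi\zeta_s$ near each $s$, and define
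\[
\cX=W^{2,p}_{\delta_0}\oplus\{\hat\zeta\}\oplus\{\diff\phi(X_b)\}.
\]
Let $\cK^\perp\subset W^{0,p}_{\delta_0-2}$ be the annihilator of $\cK$ for the $L^2(g)$ pairing.

\begin{lem}\label{lem:fredholm}
Let $\phi$ be non-degenerate. Then $J\colon\cX\to W^{0,p}_{\delta_0-2}$ is Fredholm with kernel $\cK$ and index $-\sum_sI_s$, where $I_s$ is the Morse index of $J^{\varphi_s}$ on $\cT_{\varphi_s}^\perp$. Moreover $J\cX+\tau'(\mathcal S)\subset\cK^\perp$.
\end{lem}

\begin{proof}
Isometries of $N$ preserve $B$, so $\cK\subset\cX$. The kernel is then $\cK$ by non-degeneracy.

By self-adjointness, the indices at $\nu=\delta_0$ and $\nu=2-m-\delta_0$ are opposite. Between these weights lie two exponents for each non-positive eigenvalue. Hence the index on $W^{2,p}_{\delta_0}$ is $-\sum_s(I_s+m+\dim W_{\varphi_s})$, which gives the formula.

Finally, differentiate \eqref{eq:noether} at $(\phi,g)$ in a direction $(v,k)$ with $v$, $\diff v$ and $k$ bounded. The boundary term is $O(e^{(2-m)T})$, so $-Jv+\tau'(k)$ annihilates $\cK$. This includes $J(\diff\phi(X_b))=\tau'(\mathcal L_{X_b}g)$.
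\end{proof}

\subsection{A decay estimate for H\"older metrics}

Suppose that $(N,h)$ is analytic or that $\varphi$ is integrable. Then there is $\theta\in(0,\frac12]$ such that
\begin{equation}\label{eq:LS}
|\cE(\psi)-\cE(\varphi)|^{1-\theta}\leq C\|\tau(\psi)\|_{L^2}
\end{equation}
for all $\psi$ in a $C^{2,\alpha}$-neighbourhood of $\varphi$. In the integrable case one can take $\theta=\frac12$. This is the \L ojasiewicz--Simon inequality \cite[Theorem 3]{Si83}, \cite[\S3.14]{Si96}. We adapt Simon's convergence argument so that only a H\"older norm of the metric enters.

\begin{lem}\label{lem:decay}
Let $\varphi$ be a link satisfying \eqref{eq:LS}. There is $\eta>0$, and for each $\Lambda$ there are $t_*,C,c>0$, with the following property. Let $g'$ be a metric on the unit ball which is Euclidean at $0$, with $\|g'\|_{C^{0,\alpha}}\leq\Lambda$. Let $t_*\leq t_0<T\leq\infty$, and let $u$ be smooth and $g'$-harmonic on $[t_0,T]\times\Sigma$ with $|u-\varphi|\leq\eta$. If $T<\infty$, assume that
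\[
\|u\|_{C^{1,\alpha}([T-2,T]\times\Sigma)}\leq\Lambda,\qquad H_u(T)\geq-\Lambda e^{-\alpha T}.
\]
Then for $t_0+1\leq t\leq t'\leq T$,
\[
H_u(t)\geq-Ce^{-\alpha t},\qquad\|u(t')-u(t)\|_{L^2}\leq C(t-t_0)^{-\theta}.
\]
If $\theta=\frac12$, the last bound improves to $Ce^{-c(t-t_0)}$.
\end{lem}

\begin{proof}
\emph{Step 1: removing the rough error.} The map $u$ is bounded in $C^{1,\alpha}$ on unit segments of $[t_0+\frac12,T]$. Away from $T$ the bound is independent of $\Lambda$ once $t_*$ is large. In divergence form the equation reads
\[
\cD u=A(u)(\diff u,\diff u)+\operatorname{div}Z_1+Z_0,
\]
where $Z_0$ and $Z_1$ are $O(e^{-\alpha t})$ in $C^{0,\alpha}$.

On overlapping segments of unit size, solve $\cD z_i=\operatorname{div}Z_1$ with zero Dirichlet data. Then $z_i=O(e^{-\alpha t})$ in $C^{1,\alpha}$ by \cite[\S8.11]{GT}. Glue the $z_i$ with a partition of unity to obtain $z$. The commutator terms involve at most one derivative of $z_i$, so $\cD z-\operatorname{div}Z_1=O(e^{-\alpha t})$ in $C^{0,\alpha}$.

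Put $\bar u=\Pi(u-z)$. Since $D\Pi$ annihilates normal vectors and $D^2\Pi=A$ on tangent vectors,
\begin{equation}\label{eq:ubar}
\cD\bar u=A(\bar u)(\diff\bar u,\diff\bar u)+\cR,\qquad\cR=O(e^{-\alpha t})\text{ in }C^{0,\alpha}.
\end{equation}
Also $\bar u-u=O(e^{-\alpha t})$ in $C^1$, so it suffices to prove the estimates for $\bar u$. If $\eta$ is small and $t_*$ is large, Schauder estimates for $\bar u-\varphi$ show that \eqref{eq:LS} applies to $\bar u(t)$ for $t_0+2\leq t\leq T-2$.

\emph{Step 2: a difference inequality.} We have $H_{\bar u}'=-(m-2)\|\bar u_t\|^2_{L^2}-\langle\cR,\bar u_t\rangle_{L^2}$. For a large constant $C_0$, the bounded function $G=H_{\bar u}+C_0e^{-\alpha t}$ therefore satisfies
\begin{equation}\label{eq:G}
-G'\geq\tfrac12\|\bar u_t\|_{L^2}^2+e^{-\alpha t},
\end{equation}
and $G(T)\geq0$ if $T<\infty$.

Let $[t,t+3]\subset[t_0+2,T-2]$ and put $\varepsilon(t)=G(t)-G(t+3)$. Differentiating \eqref{eq:ubar} gives $\cD\bar u_t=O(|\bar u_t|+|\diff\bar u_t|)+\partial_t\cR$. Caccioppoli's inequality and \eqref{eq:G} then yield $\int_{t+1}^{t+2}\|\bar u_{tt}\|_{L^2}^2\leq C\varepsilon(t)$. So at some $\hat t\in[t+1,t+2]$,
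\[
\|\tau(\bar u(\hat t))\|_{L^2}^2+\|\bar u_t(\hat t)\|_{L^2}^2+e^{-\alpha\hat t}\leq C\varepsilon(t),
\]
and \eqref{eq:LS} gives $|G(\hat t)|^{2-2\theta}\leq C\varepsilon(t)$. If $T=\infty$ then $\varepsilon(t)\to0$, and so $G(\infty)=0$. In both cases $G\geq0$, which is the first assertion, and
\begin{equation}\label{eq:recursion}
G(t+3)^{2-2\theta}\leq C\big(G(t)-G(t+3)\big).
\end{equation}

\emph{Step 3: summation.} Treating the cases $G(t+3)\geq\frac12G(t)$ and $G(t+3)<\frac12G(t)$ separately, we deduce from \eqref{eq:recursion} that
\[
\frac1{G(t+3)}-\frac1{G(t)}\geq c,\qquad\sqrt{\varepsilon(t)}\leq C\big(G(t)^\theta-G(t+3)^\theta\big).
\]
The first inequality gives $G(t)\leq C/(t-t_0)$. If $\theta=\frac12$, then \eqref{eq:recursion} gives exponential decay. By \eqref{eq:G}, $\int_t^{t+3}\|\bar u_t\|_{L^2}\leq C\sqrt{\varepsilon(t)}$, and a last segment of bounded length contributes at most $C\sqrt{G(t)}$. Summing gives $\int_t^T\|\bar u_t\|_{L^2}\leq CG(t)^\theta$.
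\end{proof}

\section{The problem on the perforated manifold}\label{sec:truncated}

In this section we set up the boundary value problem and show that its solutions depend in a Lipschitz way on smoothly controlled data. From here to the end of Section \ref{sec:necessity}, $\phi$ is non-degenerate. When $m=3$ the target metric is always $h$.

\subsection{Definitions}

For $T<\infty$, the problem $P_T(g',h')$ asks for $u\colon M_T\to N$ and a small $a\in(\R^m)^S$ such that
\begin{gather}
\tau_{g'_a,h'}(u)=\chi\;\Xi(u-\phi)\circ u\qquad\text{on }M_T,\label{eq:P1}\\
u_t=P_u\phi_t,\qquad B(u(T))=B(\phi(T))\qquad\text{on each boundary sphere.}\label{eq:P2}
\end{gather}
Here $B$ is always computed with $h$. The data $\phi_t(T)$ and $B(\phi(T))$ are $O(e^{-\mu T})$, and are included so that $(\phi,0)$ solves $P_T(g,h)$ exactly. The problem $P_\infty(g',h')$ consists of \eqref{eq:P1} on $M\setminus S$ and, if $m=3$, of the condition $\Phi_u(\infty)=0$ on each end.

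Let $K_s$ be compact sets of links with $\varphi_s\in K_s$. We measure the size of a solution by
\[
\fd(u,a)=|a|+\sup_{M_T}r|u-\phi|+\max_s\ \sup_{0\leq t\leq T-1}\ \min_{\psi\in K_s}\ \sup_{[t,t+1]\times\Sigma}|u-\phi-\psi+\varphi_s| .
\]
If all $K_s=\{\varphi_s\}$, this is comparable to $|a|+\sup|u-\phi|$. In general $\fd(u_j,a_j)\to0$ means three things: $a_j\to0$; $u_j\to\phi$ locally uniformly; and the translates of $u_j$ by any $t_j\to\infty$ subconverge to an element of $K_s$. When $\fd$ is small, the elliptic estimates of Section \ref{sec:ends} apply uniformly along the ends.

\subsection{Differences of solutions}

\begin{lem}\label{lem:quotient}
Let $(u_j,a_j)$ and $(u'_j,a'_j)$ solve $P_{T_j}(g_j,h_j)$ and $P_{T_j}(g'_j,h'_j)$, where $T_j\to\infty$ and $T_j=\infty$ is allowed. Assume that $\fd\to0$ for both sequences, and that both pairs of metrics converge smoothly to $(g,h)$. Suppose that $n_j>0$ and $k\in\mathcal S$ satisfy
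\[
|a_j-a_j'|+\sup r^\delta|u_j-u'_j|\leq Cn_j,\qquad\frac{(g_j-g'_j,\;h_j-h'_j)}{n_j}\to(k,0)\text{ in }C^3 .
\]
Then a subsequence of $(u_j-u'_j,a_j-a'_j)/n_j$ converges locally in $C^2$ to a pair $(v,b)$ with
\[
v-\diff\phi(X_b)\in\cX,\qquad J\big(v-\diff\phi(X_b)\big)=\tau'(k),\qquad\Xi(v)=0,
\]
and $v$ is bounded. If $k=0$, then $(v,b)=0$.
\end{lem}

\begin{proof}
The difference $u_j-u'_j$ satisfies a linear elliptic system, with an oblique boundary condition if $T_j<\infty$. By Schauder estimates it is $O(n_je^{\delta t})$ in $C^{2,\alpha}$, up to the boundary. So a limit $(v,b)$ exists, $v$ is tangent to $N$ along $\phi$, $v=O(r^{-\delta})$, and
\begin{equation}\label{eq:linearised}
-Jv+J(\diff\phi(X_b))+\tau'(k)=\chi\;\Xi(v)\circ\phi .
\end{equation}
In particular $Jv=O(r^{-1})$. By Section \ref{sec:jacobi}, on each end $v$ equals some $\zeta_s\in\ker J^{\varphi_s}$ up to an error of class $W^{2,p}_{\delta_0}$.

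We claim that $\zeta_s\in W_{\varphi_s}$. This is automatic for $m\geq4$, so let $m=3$. For finite $T_j$, \eqref{eq:P2} gives $|\Phi_{u_j}(T_j)-\Phi_{u'_j}(T_j)|\leq Cn_je^{(\delta-\mu)T_j}$. For $T_j=\infty$ this difference is zero. By \eqref{eq:flux}, the derivative of $u\mapsto\Phi_u(t)$ at $\phi$ in the direction $v$ is therefore $O(e^{(\delta-1/2)t})$. As $t\to\infty$ this derivative tends to $DB(\varphi_s)[\zeta_s]$, and the claim follows from \eqref{eq:balance}.

Thus $v-\diff\phi(X_b)\in\cX$. By Lemma \ref{lem:fredholm}, the left side of \eqref{eq:linearised} annihilates $\Xi(v)\circ\phi$, and so $\Xi(v)=0$.

If $k=0$, then $v-\diff\phi(X_b)\in\cK$. Since $\diff\phi(X_b)=r^{-1}(\diff\varphi_s(V_{b_s})+o(1))$ and $v$ is bounded, $b=0$. Then $v=\Xi(v)\circ\phi=0$.
\end{proof}

The next proof is a blow-up argument in weighted norms, of the kind used in \cite{PR}.

\begin{prop}\label{prop:lipschitz}
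Suppose that the $K_s$ consist of balanced minimisers. There are $\eta,T_0,C>0$ and a $C^\infty$-neighbourhood of $(g,h)$ with the following properties for $T_0\leq T\leq\infty$.
\begin{enumerate}
\item[(i)] Let $(g',h')$ and $(g'',h'')$ lie in this neighbourhood. If $(u,a)$ and $(u',a')$ solve $P_T(g',h')$ and $P_T(g'',h'')$ with $\fd\leq\eta$, then
\[
|a-a'|+\sup r^\delta|u-u'|\leq C\big(\|g'-g''\|_{C^3}+\|h'-h''\|_{C^3}\big).
\]
\item[(ii)] If $T<\infty$, the linearisation of $P_T(g,h)$ at $(\phi,0)$ is injective.
\end{enumerate}
If $T=\infty$ and all $K_s=\{\varphi_s\}$, then (i) holds with no assumption on the links.
\end{prop}

\begin{proof}
If (i) fails, we obtain sequences as in Lemma \ref{lem:quotient} with $k=0$ and $n_j=|a_j-a'_j|+\sup r^\delta|u_j-u'_j|$. The limit $(v,b)$ vanishes. Hence the supremum is $(1+o(1))n_j$, and it is attained at times $t_j\to\infty$, which we may take on one end.

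Translate by $t_j$ and pass to a subsequence, so that $T_j-t_j\to\ell\in[0,\infty]$ and the two maps converge smoothly to some $\psi,\psi'\in K_s$. Comparing the times $t_j-1$ and $t_j$ gives $\|\psi-\psi'\|_\infty\leq e^{-\delta}\|\psi-\psi'\|_\infty$. Thus $\psi=\psi'$.

Divide the translated difference by its supremum at time $0$, which is $(1+o(1))n_je^{\delta t_j}$. The terms due to the differences of the metrics then tend to zero. By Schauder estimates we obtain a solution $w$ of \eqref{eq:lin} at $\psi$, with $\|w(0)\|_\infty=1$ and $|w|\leq e^{\delta t}$ for $t\leq\ell$. If $\ell<\infty$, then \eqref{eq:P2} gives $w_t(\ell)=0$ and $DB(\psi)[w(\ell)]=0$. This contradicts Lemma \ref{lem:liouville}(ii). For the last assertion of the proposition, use Lemma \ref{lem:liouville}(i) instead.

For (ii), repeat both this argument and that of Lemma \ref{lem:quotient} with non-zero kernel elements $(v_j,b_j)$ in place of the differences. They satisfy \eqref{eq:linearised} with $k=0$ and the linearisation of \eqref{eq:P2}. For $m=3$ they also satisfy the linearisation of \eqref{eq:flux}, because the divergence of the stress-energy tensor is $-\langle\tau(u),\diff u\rangle$. Nothing else was used.
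\end{proof}

\section{The deformation theorems}\label{sec:deformation}

We first solve $P_\infty$ by a degree argument. We then show that the right side of \eqref{eq:P1} vanishes, or can be made to vanish.

\subsection{Existence of solutions}

We treat two settings together.
\begin{enumerate}
\item[(I)] The hypotheses of Theorem \ref{thm:main}(i) or (ii) hold, $K_s=\{\varphi_s\}$, $g_j\to g$ in $C^{0,\alpha}$ and $h_j=h$. We may assume that $\alpha\leq\mu$.
\item[(II)] $m\geq4$, the $K_s$ are as in Theorem \ref{thm:rough}, $g_j\to g$ in $C^0$ and $h_j\to h$ in $C^\infty$.
\end{enumerate}

\begin{prop}\label{prop:existence}
In both settings, $P_\infty(g_j,h_j)$ has a solution $(u_j,a_j)$ for all large $j$, with $\fd(u_j,a_j)\to0$.
\end{prop}

\begin{proof}
For $\sigma\in[0,1]$ put $(g_j^\sigma,h_j^\sigma)=(1-\sigma)(g,h)+\sigma(g_j,h_j)$. Choose $T_j^0\geq j$ with $e^{-T_j^0}\|g_j\|_{C^j}\leq1/j$. Near any $T\geq T_j^0$, the rescaled domain metrics then converge smoothly to the Euclidean one as $j\to\infty$. So solutions with small $\fd$ satisfy uniform $C^2$ bounds near the boundary.

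Fix $\eta>0$ small enough for the elliptic estimates and for Proposition \ref{prop:lipschitz}. In (I) we require that Lemma \ref{lem:decay} applies with $2\eta$. In (II) we require that harmonic maps within uniform distance $\eta$ of $K_s$ belong to $K_s$; this is possible since such maps are smoothly close to $K_s$. Finally, by interpolation and compactness of $K_s$, we may require that \eqref{eq:almostmin} applies to the boundary values of solutions with $\fd\leq\eta$. By \eqref{eq:P2}, such solutions satisfy
\begin{equation}\label{eq:Hboundary}
H_u(T)\geq-Ce^{-\mu T}\qquad\text{for $j$ large and }T\geq T_j^0 .
\end{equation}

\emph{Step 1: the a priori estimate.} Let $(u_j,a_j)$ solve $P_{T_j}(g_j^{\sigma_j},h_j^{\sigma_j})$ along some subsequence, with $T_j^0\leq T_j<\infty$ and $\fd\leq\eta$. We claim that $\fd(u_j,a_j)\to0$. It suffices to prove this along a further subsequence. We may thus assume that $(u_j,a_j)\to(u,a)$ locally uniformly, where $(u,a)$ solves \eqref{eq:P1} for $(g,h)$ on $M\setminus S$ and $\fd(u,a)\leq\eta$.

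In setting (I), \eqref{eq:Hboundary} allows us to apply Lemma \ref{lem:decay} with constants independent of $j$. Together with the $C^{1,\alpha}$ bounds, it shows that $\sup_{M_{T_j}}|u_j-u|\to0$. It also shows that on each end the translates of $u$ converge in $C^1$ to a map $\psi$ on $\Sigma$, and that $u_j(T_j)\to\psi$ in $C^1$. Therefore $B(\psi)=0$, which gives $\Phi_u(\infty)=0$ if $m=3$. So $(u,a)$ solves $P_\infty(g,h)$, and $(u,a)=(\phi,0)$ by Proposition \ref{prop:lipschitz}. This proves the claim.

In setting (II) we have $m\geq4$, so Proposition \ref{prop:lipschitz} gives $(u,a)=(\phi,0)$ directly. It remains to identify any limit $U$ of translates of $u_j$ by $t_j\to\infty$. It solves \eqref{eq:cyl} for $-\infty<t\leq\ell$, where $\ell=\lim(T_j-t_j)$, and it stays within $\eta$ of $K_s$.

As $H_U$ is bounded, $\int\|U_t\|^2_{L^2}\,\diff t<\infty$. So the limits of translates of $U$ towards $-\infty$ are harmonic maps on $\Sigma$. They belong to $K_s$, and hence $H_U(-\infty)=0$. If $\ell=\infty$, then $H_U(\infty)=0$ for the same reason. If $\ell<\infty$, then $H_U(\ell)\geq0$ by \eqref{eq:Hboundary}. In both cases monotonicity forces $U_t=0$. Thus $U\in K_s$, and the claim follows.

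\emph{Step 2: the degree.} By Step 1 there are $\varepsilon_j\to0$ such that, for large $j$, all finite $T\geq T_j^0$ and all $\sigma$, every solution with $\fd\leq\eta$ has $\fd\leq\varepsilon_j<\eta$. Fix such $j$ and $T$.

Equations \eqref{eq:P1} and \eqref{eq:P2} define a smooth family, indexed by $\sigma$, of sections of a Banach bundle over the open set
\[
\{\fd<\eta\}\subset C^{2,\alpha}(M_T,N)\times(\R^m)^S .
\]
The fibre is $C^{0,\alpha}(u^*TN)\oplus C^{1,\alpha}(u^*TN|_{\partial M_T})\oplus(\R^m)^S$. These sections are Fredholm of index zero. Indeed, the oblique derivative problem is homotopic to the Neumann problem, and we have added $m|S|$ unknowns and $m|S|$ equations.

The total zero set is compact, by the bound $\fd\leq\varepsilon_j$ and elliptic estimates. For $\sigma=0$ the only zero is $(\phi,0)$, and it is transverse, by Proposition \ref{prop:lipschitz}. The mod $2$ degree now gives a zero for $\sigma=1$. Explicitly, suppose there were none. Choose finitely many sections spanning the cokernels along the zero set, and add a small generic linear combination of them. Near the old zero set, the new one would be a compact $1$-manifold with exactly one boundary point, which is impossible.

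\emph{Step 3: closing the holes.} Keep $j$ fixed and let $T\to\infty$. A subsequence of the solutions converges locally to a solution of \eqref{eq:P1} for $(g_j,h_j)$ on $M\setminus S$, with $\fd\leq\varepsilon_j$. If $m=3$ we are in setting (I), and $\Phi(\infty)=0$ exactly as in Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (i) and (ii)]
Let $(u_j,a_j)$ be given by Proposition \ref{prop:existence} in setting (I). Apply \eqref{eq:noether} with $\xi=\Xi(u_j-\phi)$ and let $T\to\infty$. The boundary term is $O(e^{(2-m)T})$, so $\int\chi|\xi\circ u_j|^2=0$. Thus $u_j$ is harmonic for $(g_j)_{a_j}$, and it is stationary by Section \ref{sec:ends}.

Put $f_j=f_{a_j,g_j}$ and $\phi_j=u_j\circ f_j^{-1}$. Then $f_j\to\id$ smoothly and $\phi_j\circ f_j\to\phi$ uniformly. By Lemma \ref{lem:decay}, $u_j(t)$ converges to a link on each end. In the integrable case the rate is $e^{-ct}=r^c$. Since $g_j$ is smooth, Schauder estimates give the same convergence for all derivatives.
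\end{proof}

\begin{proof}[Proof of (iii)]
Fix $s\in S$ and $R\in\mathrm{SO}(m)$ with $\varphi_s\circ R\neq\varphi_s$. Let $R(\cdot)$ be a smooth path in $\mathrm{SO}(m)$ which equals the identity on $[0,1]$ and $R$ on $[2,\infty)$. Define a smooth diffeomorphism by $\Gamma_j(x)=R(t/j)x$ on the unit ball at $s$, and by the identity elsewhere. Then $g_j=\Gamma_j^*g\to g$ in $C^0$.

Suppose that $\phi_j$ and $f_j$ exist as in the definition of persistence. Let $a_j\to0$ be the coordinates of the points of $\Gamma_jf_j(S)$. The map $u_j=\phi_j\circ\Gamma_j^{-1}\circ f_{a_j,g}$ is stationary and harmonic for $g_{a_j}$. Up to a uniform error $o(1)$ it equals $\phi\circ\Omega_j$, where $\Omega_j=f_j^{-1}\circ\Gamma_j^{-1}\circ f_{a_j,g}$.

The maps $\Omega_j$ fix $S$, converge uniformly to the identity, and have bi-Lipschitz constants tending to $1$. Their blow-ups at points of $S$ therefore subconverge to orthogonal maps. Hence $\fd(u_j,a_j)\to0$ if we take $K_{s'}=\varphi_{s'}\circ\mathrm O(m)$ for all $s'\in S$.

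After normalising $u_j$, Proposition \ref{prop:lipschitz} shows that $a_j=0$ and $\phi_j=\gamma_j\circ\phi\circ\Gamma_j$, with isometries $\gamma_j\to\id$. The link of $\phi_j\circ f_j$ at $s$ thus converges to $\varphi_s\circ R$. This contradicts uniform convergence to $\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rough}}

\begin{proof}[Proof in case (i)]
Take $(u_j,a_j)$ from Proposition \ref{prop:existence} in setting (II). As above, \eqref{eq:noether} shows that $\phi_j=u_j\circ f_{a_j,g_j}^{-1}$ is harmonic, and it is stationary since $m\geq4$. The convergence statements follow from $\fd\to0$. They imply that $u_j$ is discontinuous at each point of $S$.

Now suppose that the links in $K_s$ are integrable, and fix $u=u_j$. Since $H_u'=-(m-2)\|u_t\|^2_{L^2}+O(e^{-t})$, the translates of $u$ by some $t_i\to\infty$ converge to a harmonic map $\psi$ on $\Sigma$, and $\psi\in K_s$. It follows that $H_u(t)\geq-Ce^{-t}$ for all $t$.

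Apply Lemma \ref{lem:decay} at $\psi$, on the maximal interval $[t_i,T_i]$ where $|u-\psi|\leq\eta$. If all the $T_i$ were finite, we would have $T_i-t_i\to\infty$ and $\|u(T_i)-u(t_i+\ell)\|_{L^2}\leq Ce^{-c\ell}$ for each fixed $\ell$ and large $i$. Then $u(T_i)\to\psi$ uniformly, contradicting maximality. So some $T_i$ is infinite, and the lemma shows that the singularity is conical.
\end{proof}

\begin{proof}[Proof in case (ii)]
The group $\Iso(N,h)$ is compact, so $\gamma^*h_j\to h$ uniformly in $\gamma\in\Iso(N,h)$. For large $j$, Proposition \ref{prop:existence} thus gives solutions $(u_\gamma,a_\gamma)$ of $P_\infty(g_j,\gamma^*h_j)$ for all $\gamma$, with $\fd=o(1)$ uniformly as $j\to\infty$. Since $\|\gamma^*h_j-\gamma'^*h_j\|_{C^3}\leq C\|h_j-h\|_{C^4}\dist(\gamma,\gamma')$, Proposition \ref{prop:lipschitz} and Schauder estimates give
\begin{equation}\label{eq:gamma}
|a_\gamma-a_{\gamma'}|+\sup r^\delta\big(|u_\gamma-u_{\gamma'}|+|\diff u_\gamma-\diff u_{\gamma'}|\big)\leq o(1)\dist(\gamma,\gamma').
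\end{equation}

The Dirichlet energy of $u_\gamma$ for the metrics $(g_j)_{a_\gamma}$ and $\gamma^*h_j$ is therefore continuous in $\gamma$. Let $\gamma$ minimise it, and write $u=u_\gamma$ and $\xi=\Xi(u-\phi)$.

Consider the curve $\gamma\exp(\varepsilon\xi)$. Along a sequence $\varepsilon\downarrow0$, the difference quotients of the maps converge to some $v$. Those of the domain metrics converge to the Lie derivative of the metric along a smooth vector field $Y$. By \eqref{eq:gamma}, $r^\delta|v|+|Y|\leq o(1)|\xi|$. The same bound lets us differentiate the energy under the integral sign.

When we integrate by parts on $M_T$, the boundary terms are $O(e^{(3-m)T})$ and disappear in the limit. Minimality and \eqref{eq:P1} give
\[
0\leq-\int_M\big\langle\chi\,\xi\circ u,\ \xi\circ u+v-\diff u(Y)\big\rangle=-(1+o(1))|\xi|^2 ,
\]
where the $\xi_i$ are taken as an orthonormal basis. So $\xi=0$ for large $j$, and $\phi_j=\gamma\circ u\circ f_{a_\gamma,g_j}^{-1}$ has the required properties.
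\end{proof}

\section{Necessity of the conditions on the links}\label{sec:necessity}

The sufficiency statements in Theorem \ref{thm:converse} are contained in Theorem \ref{thm:main}. In this section we assume that $(N,h)$ is analytic, that the links are full, and that $\phi$ persists in $C^\infty$. The idea is that perturbations of the metric away from $S$ can steer the solution to any point of a small ball in $W_{\varphi_s}$ at a given scale. Monotonicity then bounds the function $F$ from below on that ball.

\subsection{The linear condition}

\begin{lem}\label{lem:control}
$J(W^{2,p}_{\delta_0})+\tau'(\mathcal S)=\cK^\perp$.
\end{lem}

\begin{proof}
By Section \ref{sec:jacobi}, it suffices to show that a Jacobi field $z=O(r^{2-m-\delta_0})$ which annihilates $\tau'(\mathcal S)$ lies in $\cK$. Put
\[
q(X,Y)=\langle\nabla_Xz,\diff\phi(Y)\rangle+\langle\nabla_Yz,\diff\phi(X)\rangle .
\]
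Differentiating the first variation formula with respect to the metric gives $\int\langle\tau'(k),z\rangle=\frac12\int\langle q-\frac12(\tr q)g,k\rangle$. As $m\neq2$, we conclude that $q=0$.

Suppose that $z$ is unbounded near $s$. Its leading term $z_0\neq0$ is a sum of separated solutions of \eqref{eq:lin} whose exponents have the same positive real part. The leading term of $q$ vanishes. Its mixed components give $\langle\partial_tz_0,\diff\varphi_s\rangle=0$. Since $z_0\to0$ as $t\to-\infty$, it follows that $\langle z_0,\diff\varphi_s\rangle=0$. The components tangent to $\Sigma$ then give $\langle z_0,\nabla\diff\varphi_s\rangle=0$. By fullness $z_0$ vanishes on an open set, and unique continuation gives $z_0=0$, a contradiction.

So $z$ is bounded, and on each end it tends to some $\zeta_s\in\ker J^{\varphi_s}$. From $\tr q=0$ we get $\langle\nabla\zeta_s,\diff\varphi_s\rangle=0$, and hence $DB(\varphi_s)[\zeta_s]=0$. Thus $z\in\cK$ by non-degeneracy.
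\end{proof}

Take $K_s=\{\varphi_s\}$. If $g_j\to g$ smoothly, persistence provides solutions of $P_\infty(g_j,h)$ with $\fd\to0$. Indeed, let $a_j$ be the coordinates of $f_j(S)$. Then $f_j^{-1}\circ f_{a_j,g_j}$ fixes $S$ and tends to the identity in $C^1$. So $\phi_j\circ f_{a_j,g_j}\to\phi$ uniformly, and it remains only to normalise this map.

\begin{prop}\label{prop:index}
$J^{\varphi_s}\geq0$ on $\cT_{\varphi_s}^\perp$ for every $s\in S$.
\end{prop}

\begin{proof}
Let $k\in\mathcal S$. Compare the solutions for $g+k/j$ with $(\phi,0)$, using the last assertion of Proposition \ref{prop:lipschitz} and Lemma \ref{lem:quotient} with $n_j=1/j$. This shows that $\tau'(k)\in J\cX$. By Lemma \ref{lem:control}, $J\cX=\cK^\perp$. Hence the index in Lemma \ref{lem:fredholm} is zero.
\end{proof}

\subsection{Steering the solution}

Fix $s$, write $\varphi=\varphi_s$, and work on the end at $s$. Lemma \ref{lem:reduction} now provides $\Psi$ and $F$. Regard $\zeta\in W_\varphi$ as an element of $\bigoplus W_{\varphi_{s'}}$ whose other components vanish. By Lemma \ref{lem:control} we can choose, linearly in $\zeta$,
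\[
k_\zeta\in\mathcal S,\qquad w_\zeta\in\hat\zeta+W^{2,p}_{\delta_0},\qquad\text{with}\quad Jw_\zeta=\tau'(k_\zeta).
\]
For small $\zeta$ let $(\tilde u_\zeta,a_\zeta)$ be the solution of $P_\infty(g+k_\zeta,h)$ given by persistence, and put $u_\zeta=\exp(\Xi(w_\zeta))\circ\tilde u_\zeta$.

Then $u_0=\phi$, and $u_\zeta\to\phi$ uniformly as $\zeta\to0$. On the end, $u_\zeta$ is harmonic for $g_{a_\zeta}$. By Proposition \ref{prop:lipschitz}, $a_\zeta$ and $r^\delta u_\zeta$ are Lipschitz in $\zeta$.

Suppose that $\zeta_j,\zeta_j'\to0$, that $d_j=|\zeta_j-\zeta'_j|>0$, and that $(\zeta_j-\zeta_j')/d_j\to\dot\zeta$. Any limit $(v,b)$ in Lemma \ref{lem:quotient}, with $n_j=d_j$, has $v-\diff\phi(X_b)-w_{\dot\zeta}\in\cK$ and $\Xi(v)=0$. Hence $b=0$ and $v=w_{\dot\zeta}-\Xi(w_{\dot\zeta})\circ\phi$. Therefore
\begin{equation}\label{eq:tangent}
(u_{\zeta_j}-u_{\zeta'_j})/d_j\to w_{\dot\zeta}\qquad\text{locally uniformly.}
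\end{equation}

We will use the following observation twice.

\begin{lem}\label{lem:neck}
Let $u_j,u'_j$ be maps on the end and let $t_j\in\R$. Suppose that $e^{-\delta|t-t_j|}\|(u_j-u'_j)(t)\|_\infty$ is maximal at $t_j^*$ among all $t$ with $|t-t_j^*|\leq\ell_j$, where $\ell_j\to\infty$. Let $n_j=\|(u_j-u'_j)(t_j^*)\|_\infty>0$. Assume that, after translation by $t_j^*$ and locally in $C^1$, both maps converge to $\varphi$ and $(u_j-u'_j)/n_j$ converges to a solution $w$ of \eqref{eq:lin}. If $m=3$, assume also that $\Phi_{u_j}(t_j^*)-\Phi_{u'_j}(t_j^*)=o(n_j)$. Then
\[
\liminf\,|\pi(u_j(t_j))-\pi(u'_j(t_j))|/n_j>0 .
\]
\end{lem}

\begin{proof}
Maximality gives
\begin{equation}\label{eq:growth}
|u_j-u_j'|\leq n_je^{\delta|t-t_j^*|}.
\end{equation}
By Lemma \ref{lem:liouville}(i), $w$ is a fixed element of $\ker J^\varphi$, with $\|w\|_\infty=1$. It lies in $W_\varphi$; for $m=3$ this follows from the assumption on $\Phi$.

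If $|t_j-t_j^*|\geq c>0$ along a subsequence, then moving a distance $c$ from $t_j^*$ towards $t_j$ would give $\|w\|_\infty\leq e^{-\delta c}$. So $t_j-t_j^*\to0$, and the quotient in the statement tends to $\|w\|_{L^2}>0$.
\end{proof}

By \eqref{eq:growth} and Schauder estimates, the limit $w$ exists along a subsequence whenever the equations satisfied by the two maps differ by $o(n_j)$ in $C^{0,\alpha}$ near $t_j^*$.

\begin{lem}\label{lem:steering}
For each $\delta\in(0,\delta_0]$ there are $\varepsilon,t_1>0$ such that the following hold for $|\zeta|,|\zeta'|\leq\varepsilon$ and $t\geq t_1$.
\begin{enumerate}
\item[(i)] $|\pi(u_\zeta(t))-\pi(u_{\zeta'}(t))|\geq e^{-\delta t}|\zeta-\zeta'|$.
\item[(ii)] If $y=\pi(u_\zeta(t))$, then $\|u_\zeta(t)-\Psi(y)\|_{C^1}\leq C\big(|\nabla F(y)|+e^{-\delta_0t/2}\big)$, with $C$ independent of $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (i) fails along $\zeta_j,\zeta'_j\to0$ and $t_j\to\infty$. We may assume \eqref{eq:tangent}. Let
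\[
L_j=\max_{t\geq0}\ e^{\delta t_j-\delta|t-t_j|}\,\|(u_{\zeta_j}-u_{\zeta'_j})(t)\|_\infty/d_j
\]
be attained at $t_j^*$. For $t\leq t_j$ the weight is $e^{\delta t}$, and $w_{\dot\zeta}$ tends to $\dot\zeta\neq0$ along the end. So \eqref{eq:tangent} gives $L_j\to\infty$ and $t_j^*\to\infty$. In the notation of Lemma \ref{lem:neck},
\[
n_j\geq L_jd_j\,e^{-\delta\min\{t_j,t_j^*\}} .
\]
Near $t_j^*$ the two equations differ by $O(d_je^{-t_j^*})=o(n_j)$. For $m=3$, the bound \eqref{eq:growth} holds on the whole end, so by \eqref{eq:flux} the fluxes differ by $O(e^{-t_j^*/2}(n_j+d_j))=o(n_j)$. By Lemma \ref{lem:neck}, the left side of (i) is at least $cL_jd_je^{-\delta t_j}$ along a subsequence. This is a contradiction.

Suppose that (ii) fails, with constants tending to infinity, along $\zeta_j\to0$ and $t_j\to\infty$. Put $y_j=\pi(u_{\zeta_j}(t_j))\to0$, and let
\[
L_j=\max_{t\geq t_j/2}\ e^{-\delta_0|t-t_j|}\,\|u_{\zeta_j}(t)-\Psi(y_j)\|_\infty
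\]
be attained at $t_j^*$. For $t\geq t_j/2$, both $u_{\zeta_j}$ and the $t$-independent map $\Psi(y_j)$ solve \eqref{eq:cyl} up to errors $O(|\nabla F(y_j)|+e^{-t_j/2})$. By elliptic estimates near $t_j$, the failure of (ii) implies
\[
|\nabla F(y_j)|+e^{-\delta_0t_j/2}=o(L_j).
\]
As the maps are bounded, this forces $t_j^*-t_j/2\to\infty$. Also $n_j\geq L_j$, so the errors are $o(n_j)$. For $m=3$ we have $\Phi_{\Psi(y_j)}=B(\Psi(y_j))=0$ and $\Phi_{u_{\zeta_j}}(t_j^*)=O(e^{-t_j/2})=o(n_j)$. So Lemma \ref{lem:neck} applies with $\delta=\delta_0$. It contradicts $\pi(u_{\zeta_j}(t_j))=\pi(\Psi(y_j))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

\begin{proof}[Necessity in (i)]
Lemma \ref{lem:decay}, with $T=\infty$ and $\alpha=\frac12$, gives $H_{u_\zeta}(t)\geq-Ce^{-t/2}$ uniformly in small $\zeta$. Let $y=\pi(u_\zeta(t))$. Expand $\cE$ about $\Psi(y)$, and use Lemmas \ref{lem:reduction}(i) and \ref{lem:steering}(ii). This gives
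\[
-Ce^{-t/2}\leq\cE(u_\zeta(t))-\cE(\varphi)\leq F(y)+C_1|\nabla F(y)|^2+Ce^{-\delta_0t},
\]
with $C_1$ independent of $\delta$.

By Lemma \ref{lem:steering}(i) and invariance of domain, the values of $y$ for $|\zeta|\leq\varepsilon$ cover the ball of radius $\varepsilon e^{-\delta t}$ about $\pi(\phi(t))=O(e^{-\mu t})$. For large $t$ they therefore cover the ball of radius $\frac12\varepsilon e^{-\delta t}$ about $0$. Hence, for small $y$,
\[
F(y)+C_1|\nabla F(y)|^2\geq-C_\delta|y|^{\delta_0/\delta}.
\]
The left side is analytic, and $\delta$ is arbitrarily small. If the left side were negative at points arbitrarily close to $0$, the curve selection lemma would give an analytic arc from $0$ on which it is negative and vanishes to finite order. This is impossible. So $F+C_1|\nabla F|^2\geq0$ near $0$.

It follows that $|\nabla\sqrt{-F}|\geq2c$ on $\{F<0\}$, for some $c>0$. Suppose that $F(y_0)<0$ with $y_0$ small. On the ball $|y-y_0|\leq|y_0|$, the function $\sqrt{\max\{-F,0\}}-c|y-y_0|$ has a positive maximum, which cannot be attained in the interior. So $F\leq-c^2|y_0|^2$ at some point of this ball. For small $y_0$ this contradicts $F=O(|y|^3)$. Thus $F\geq0$ near $0$, and $\varphi$ is a balanced minimiser by Lemma \ref{lem:reduction}(iii).
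\end{proof}

\begin{proof}[Necessity in (ii)]
Now each $u_\zeta$ is conically singular. Take $\delta=\delta_0/2$ in Lemma \ref{lem:steering}, and put
\[
\Theta_t(\zeta)=\pi(u_\zeta(t))-\pi(\phi(t)),\qquad|\zeta|\leq\varepsilon .
\]
For large finite $t$ this map is continuous and injective, and it fixes $0$. So its degree over $0$ is $\pm1$. By Lemma \ref{lem:decay}, $\Theta_t$ converges uniformly to a map $\Theta_\infty$. By Lemma \ref{lem:reduction}(ii), $\Theta_\infty(\zeta)$ is a critical point of $F$ and the link of $u_\zeta$ is $\Psi(\Theta_\infty(\zeta))$.

Suppose that $\Theta_\infty(\zeta)=0$. Then $z=\exp_\varphi^{-1}u_\zeta$ and its derivatives are $O(e^{-\mu't})$ for some $\mu'>0$. So $z$ solves \eqref{eq:lin} up to an error $O(e^{-2\mu't}+e^{-t})$. No exponent has real part in $[-\delta_0,0)$. Hence the rate $\mu'$ improves to any number below $2\mu'$ which is at most $\delta_0$, and after finitely many steps $z=O(e^{-\delta_0t})$. Lemma \ref{lem:steering}(i) then forces $\zeta=0$.

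Thus $\Theta_\infty$ has no zero on $|\zeta|=\varepsilon$, and it also has degree $\pm1$. Its image contains a neighbourhood of $0$, on which $\nabla F=0$. By Lemma \ref{lem:reduction}(iv), $\varphi$ is integrable.
\end{proof}

\section{Examples from suspensions}\label{sec:examples}

The examples in this section are built from the suspensions of \cite[\S6.2]{GL}. Give $\Sp^m$ the metric $\diff x^2+\rho(x)^2g_\Sigma$, $|x|<\ell$, where $\rho>0$ is even and equals $\ell-|x|$ near $\pm\ell$. The map $\phi_0(x,\omega)=\omega$ is harmonic, with two conical singularities. Its links are the identity of $\Sigma$, which is an integrable balanced minimiser: see \cite[\S5.2]{GL} for $m\geq4$, and the next subsection for $m=3$. On an eigenspace of the link with eigenvalue $\lambda$, the Jacobi equation is
\begin{equation}\label{eq:ode}
(\rho^{m-1}y')'=\lambda\rho^{m-3}y .
\end{equation}
For $\lambda=0$, bounded solutions are constant. For $\lambda>0$ they decay at both poles, and so vanish by the maximum principle. For $\lambda<0$ no non-zero solution is bounded.

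For $m\geq4$, Gutwein and Langlais find functions $\rho$ for which $\phi_0$ satisfies (c), and is therefore non-degenerate. Theorem \ref{thm:rough} applies to these maps with $K_s=\mathrm O(m)$.

\subsection{Dimension three}

For $m=3$ the Jacobi operator of the identity is non-negative. Its kernel consists of the conformal vector fields, which are integrable, and it is the sum of the Killing fields and $\cT_{\id}$.

Consider a Jacobi field as in the definition of non-degeneracy. Its components outside $\cT_{\id}$ are bounded, so they come from a Killing field. A component in $\cT_{\id}$ satisfies $\rho^2y'=c$, and has no constant term at either pole. Hence $y=c/r$ near $x=\ell$ and $y=-c/r$ near $x=-\ell$. Such a solution with $c\neq0$ exists only if
\[
\int_{-\ell+r}^{\ell-r}\frac{\diff x}{\rho^2}=\frac2r\qquad\text{for small }r .
\]
This fails once a long enough cylinder is inserted around $x=0$. Then $\phi_0\colon\Sp^3\to\Sp^2$ is non-degenerate, and it persists conically in every $C^{0,\alpha}$.

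From now on $m\geq3$, and $\rho$ is chosen so that $\phi_0$ is non-degenerate.

\subsection{A non-integrable link}

Let $N$ be the quotient of $\Sigma\times(\R/2\pi\mathbb Z)$, with the analytic metric $(1+\sin^4y)g_\Sigma+\diff y^2$, by the involution $(\omega,y)\mapsto(-\omega,-y)$. The map $(\phi_0,0)$ descends to a harmonic map $\phi\colon\mathbb{RP}^m\to N$ with one singular point.

Write a map close to the link as $(\psi,y)$, and put $\beta=\int_\Sigma(\sin^4y\,|\diff\psi|^2+|\diff y|^2)$. Its energy is $\cE(\psi)+\beta/2$. If it is balanced, then $|B(\psi)|\leq\beta$. So \eqref{eq:almostmin} for the identity shows that the link is a balanced minimiser.

If $(\psi,y)$ is harmonic, then $\Delta y=2\sin^3y\cos y\,|\diff\psi|^2$. Multiplying by $y$ and integrating gives $y=0$. Thus the Jacobi field $\partial_y$ of the link is not integrable.

Finally, lift a Jacobi field as in the definition of non-degeneracy to $\Sp^m$. Its component tangent to $\Sigma$ comes from a Killing field, which descends to $N$. Its $\partial_y$-component is a bounded odd harmonic function, and so it vanishes. Hence $\phi$ satisfies the hypotheses of Theorem \ref{thm:main}(i), but not condition (b). This example lies in a totally geodesic hypersurface, and it serves only to show that those hypotheses do not imply integrability.

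\subsection{The equator map}\label{sec:equator}

Regard $\phi_0$ as a map into $\Sp^m\supset\Sigma$, so that its links are not full. On normal sections the Jacobi operator of the link is $-\Delta_\Sigma-(m-1)$. This has a negative eigenvalue, so the link is not a balanced minimiser.

By \eqref{eq:ode}, the bounded normal Jacobi fields of $\phi_0$ are the linear functions of $\omega$, and these come from rotations of $\Sp^m$. So $\phi_0$ is still non-degenerate. It persists, because it does so inside the totally geodesic equator. Therefore Theorem \ref{thm:converse} fails without the assumption of fullness.

\begin{thebibliography}{99}
\small
\bibitem{AK} P.-A. Absil and K. Kurdyka, \emph{On the stable equilibrium points of gradient systems}, Systems Control Lett. \textbf{55} (2006), 573--577.
\bibitem{AS} D. Adams and L. Simon, \emph{Rates of asymptotic convergence near isolated singularities of geometric extrema}, Indiana Univ. Math. J. \textbf{37} (1988), 225--254.
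\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg--Landau vortices}, Birkh\"auser, 1994.
\bibitem{CLW1} A. Carlotto, Y. Li and Z. Wang, \emph{Non-persistence of strongly isolated singularities, and geometric applications}, arXiv:2411.12677.
\bibitem{CLW2} A. Carlotto, Y. Li and Z. Wang, \emph{Observing minimal submanifolds with isolated singularities on open sets of metrics}, arXiv:2610.22229.
\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.
\bibitem{EL} J. Eells and L. Lemaire, \emph{Deformations of metrics and associated harmonic maps}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 33--45.
\bibitem{ES} A. El Soufi, \emph{Indice de Morse des applications harmoniques de la sph\`ere}, Compositio Math. \textbf{95} (1995), 343--362.
\bibitem{Gi} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.
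\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{GL} D. Gutwein and T. Langlais, \emph{Deformations of harmonic maps with conical singularities}, arXiv:2609.20588.
\bibitem{HL} R. Hardt and F.-H. Lin, \emph{Stability of singularities of minimizing harmonic maps}, J. Differential Geom. \textbf{29} (1989), 113--123.
\bibitem{HM} R. Hardt and L. Mou, \emph{Harmonic maps with fixed singular sets}, J. Geom. Anal. \textbf{2} (1992), 445--488.
\bibitem{HW} S. Hildebrandt and K.-O. Widman, \emph{Some regularity results for quasilinear elliptic systems of second order}, Math. Z. \textbf{142} (1975), 67--86.
\bibitem{Li} X. Li, \emph{Isolated singularities of harmonic maps with generic boundary data}, arXiv:2609.29994.
\bibitem{LM} R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{12} (1985), 409--447.
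\bibitem{PR} F. Pacard and T. Rivi\`ere, \emph{Linear and nonlinear aspects of vortices}, Birkh\"auser, 2000.
\bibitem{Si83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.
\bibitem{Si96} L. Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Birkh\"auser, 1996.
\bibitem{Xin} Y. L. Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. \textbf{47} (1980), 609--613.
\end{thebibliography}

\end{document}
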